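\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Rdd}{\mathbb R^{d\times d}}
\newcommand{\M}{\mathbb M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar z}
\newcommand{\bF}{\bar F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thermoelasticity with singular energies]{Weak-strong uniqueness in adiabatic thermoelasticity: singular energies and the necessity of quasiconvexity}
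\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak-strong uniqueness and stability are proved for dissipative measure-valued solutions of adiabatic thermoelasticity when the internal energy is strongly quasiconvex only at the states visited by the strong solution. The energy need not have polynomial growth and, if momentum is balanced in the spatial description, it may blow up as $\det F\to0^+$. Conversely, in the absence of heat supply, quasiconvexity along the strong solution is necessary for uniqueness, and a constant state satisfies the stability estimate if and only if the energy is strongly quasiconvex there. The main tool is a G\aa rding inequality for extended-valued integrands.
\end{abstract}

\maketitle

\section{Introduction}

The motion $y(t,x)\in\R^d$ and the entropy $\eta(t,x)$ of a thermoelastic body that does not conduct heat are governed by
\begin{equation}\label{system}
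\begin{split}
\partial_tF-\nabla v&=0,\\
\partial_tv-\dv\Sigma&=0,\\
\partial_t\big(\tfrac12|v|^2+e\big)-\dv(\Sigma^Tv)&=r,
\end{split}
\end{equation}
where $F=\nabla y$, $v=\partial_ty$ and $r$ is a prescribed heat supply. The internal energy $e=e(F,\eta)$ determines the Piola--Kirchhoff stress, the Kirchhoff stress and the temperature:
\[
\Sigma=e_F,\qquad \tau=\Sigma F^T,\qquad\theta=e_\eta .
\]
Admissible solutions obey the Clausius--Duhem inequality $\partial_t\eta\ge r/\theta$, with equality for strong solutions. We ask for which energies a strong solution is unique among dissipative measure-valued solutions.

For convex energies this question is answered by the relative entropy method of Dafermos and DiPerna \cite{Daf79,DiP}, extended to measure-valued solutions in \cite{BDS}. Polyconvex energies were treated in \cite{DST,CGT1,CGT2}, and rank-one convex ones in \cite{Daf86} for weak solutions of small local oscillation. Quasiconvexity was brought into the problem by Koumatos and Spirito \cite{KS} for isothermal elasticity; see \cite{KV} for general involutions. More recently, measure-valued solutions of \eqref{system} were constructed in \cite{KTV} for energies convex in $F$, and LeFloch \cite{LeF} proved weak-strong stability in the presence of cavitation for relativistic polyconvex materials.

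The closest result to ours is due to Galanopoulou, Vikelis and Koumatos \cite[Theorem 1]{GVK}. They prove weak-strong uniqueness for \eqref{system} on the torus when $e$ is strongly quasiconvex at every state and
\begin{equation}\label{pq}
c(|F|^p+|\eta|^q-1)\le e(F,\eta)\le C(|F|^p+|\eta|^q+1),\qquad p,q\ge2,
\end{equation}
with matching bounds on $\Sigma$ and $\theta$, and with $\theta$ bounded away from zero unless $r=0$. To our knowledge, all earlier weak-strong uniqueness theorems under quasiconvexity use polynomial bounds of this kind. Such bounds exclude the physical requirement
\begin{equation}\label{blowup}
e(F,\eta)\to\infty\quad\text{as }\det F\to0^+,
\end{equation}
which is explicitly left aside in \cite{KS}. They also exclude materials of constant specific heat, whose energy is exponential in $\eta$.

Our main result, Theorem \ref{thm:main}, contains \cite[Theorem 1]{GVK} and goes beyond it in three ways.
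\begin{enumerate}
\item For Lipschitz strong solutions, \eqref{pq} is replaced by coercivity of any order $p>1$ in $F$, superlinearity as $\eta\to+\infty$, and the bound $|\Sigma|\lesssim1+e+|\eta|$. No upper bound on $\theta$ is needed and, when $r\ge0$, no positive lower bound.
\item Energies satisfying \eqref{blowup} are covered under the bound $|\tau|\lesssim1+e+|\eta|$, a condition of the type introduced by Ball \cite{Ball}. Since $\Sigma$ need not then be integrable, momentum is balanced in the spatial description, and we take the strong motion to be of class $C^4$.
\item Strong quasiconvexity is required only on the range of the strong solution, and the states where it holds form an open set. Hence strong solutions with small strain near a nondegenerate natural state are unique with no convexity assumption at all, and no smallness of the competitor (Corollary \ref{cor:well}).
\end{enumerate}
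Theorem \ref{thm:converse} is a converse for $r=0$. Uniqueness fails for every strong solution that meets a state where $e$ is not quasiconvex, and the stability estimate fails at every constant state where $e$ is not strongly quasiconvex. The converse concerns measure-valued solutions and makes no claim about weak solutions. We do not address existence.

As in \cite{KS,KV,GVK}, the relative entropy is made coercive by a G\aa rding inequality. There it is proved by separating oscillations from concentrations, following the theory of strong local minimisers \cite{GM,CCK}, and by cut-off arguments that rely on polynomial growth. We keep the idea of splitting a variation in two, but split it by a Lipschitz truncation \cite{AF} at a \emph{small} level, selected by a pigeonhole argument as in \cite{DMS}. Under \eqref{blowup} the truncation is performed in the deformed configuration. Removing the Lipschitz part then multiplies $F$ on the left by a matrix close to the identity, which is the perturbation that Ball's condition controls.

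Section 2 contains the hypotheses and definitions, and Section 3 the relative entropy inequality. The uniqueness theorem, two applications and the converse are in Section 4. Section 5 shows that the setting of \cite{GVK} is included in ours, and Section 6 proves the G\aa rding inequality. Some elementary bounds are left to the Appendix.

\section{Preliminaries}

Let $d\ge2$, let $Q$ be the unit cube with opposite faces identified, and put $Q_T=(0,T)\times Q$. Functions on $Q$ are identified with $\mathbb Z^d$-periodic functions on $\R^d$, and integrals without a domain are over $Q$. States are written $z=(F,\eta)$, $\bz=(\bF,\bar\eta)$. We set
\begin{gather*}
m(a)=\min\{|a|^2,1\},\qquad H(z)=1+e(z)+|\eta|,\qquad N(z,\bz)=m(z-\bz)H(z),\\
G(z|\bz)=G(z)-G(\bz)-DG(\bz)(z-\bz).
\end{gather*}
We treat a referential case (R) and a spatial case (S) together. Each has a set $\M$ of admissible gradients and a way of perturbing $F$ by a matrix $B$:
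\begin{align*}
&\text{(R)}\qquad \M=\Rdd,&& F^B=F-B;\\
&\text{(S)}\qquad \M=\{F:\det F>0\},&& F^B=(I-B)F.
\end{align*}
The following hypotheses are in force throughout.
\begin{enumerate}
\item[$(H_1)$] $e:\Rdd\times\R\to[0,\infty]$ is lower semicontinuous and finite exactly on $\cD=\M\times J$, where $J$ is an interval, and $e\in C^1(\cD)\cap C^3(\operatorname{int}\cD)$.
\item[$(H_2)$] $e\ge c|F|^p-C$ for some $p>1$ and $c>0$, and $\inf_Fe(F,\eta)/\eta\to\infty$ as $\eta\to+\infty$.
\item[$(H_3)$] On $\cD$, $|\Sigma|\le CH$ in case (R) and $|\tau|\le CH$ in case (S).
\end{enumerate}
In case (S), $(H_1)$ forces \eqref{blowup}. Put $\cD_+=\{z\in\operatorname{int}\cD:\theta(z)>0\}$. The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem:bounds}
Let $K\subset\cD_+$ be compact. There are $c,C>0$ such that for all $\bz\in K$ and $z\in\cD$, with $N=N(z,\bz)$:
\begin{itemize}
\item[(a)] $e(z|\bz)\ge cH(z)-C$;
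\item[(b)] $|G(z|\bz)|\le CN$ and $|G(z)-G(\bz)|\le C(N^{1/2}+N)$ for $G=e$, for $G=\Sigma$ in case {\rm(R)}, and for $G=\tau$ in case {\rm(S)};
\item[(c)] if $|B|\le\frac12$, then $F^B\in\M$ and $|e(F^B,\eta)-e(F,\eta)|+|F^B-F|\le C|B|H(z)$.
\end{itemize}
\end{Lemma}

\subsection{Quasiconvexity}
A continuous $G:\Rdd\to\R$ is quasiconvex if $\int G(A+\nabla\phi)\ge G(A)$ for all $A$ and all $\phi\in W^{1,\infty}(Q)$. Let $\cG(A)$ be the convex set of probability measures $\mu$ on $\Rdd$ with finite $p$-th moment such that
\begin{equation}\label{jensen}
\la\mu,G\ra\ge G(A)
\end{equation}
for all quasiconvex $G$ with $|G|\le C(1+|\cdot|^p)$. These are the homogeneous gradient $p$-Young measures with barycentre $A$. We use two known facts.
\begin{enumerate}
\item[(Y1)] (\cite{KP,FMP}) Let $\phi\in W^{1,p}(Q)$ and let $(\mu_x)$ be a Young measure with $\mu_x\in\cG(\nabla\phi(x))$ a.e.\ and $\int\la\mu_x,|\cdot|^p\ra<\infty$. Then $(\mu_x)$ is generated by $(\nabla\phi_j)$, where $\phi_j\in C^\infty(Q)$, $\phi_j\to\phi$ in $L^p$ and $(|\nabla\phi_j|^p)$ is equiintegrable.
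\item[(Y2)] (\cite{Kr}) A probability measure with finite $p$-th moment lies in $\cG(A)$ if \eqref{jensen} holds for all globally Lipschitz quasiconvex $G$.
\end{enumerate}
In (Y2) one fixed countable family of test functions suffices. Indeed, the $1$-Lipschitz quasiconvex functions vanishing at $0$ are separable for locally uniform convergence, and dominated convergence applies.

Let $\cY(A)$ be the set of probability measures on $\cD$ whose $F$-marginal lies in $\cG(A)$.

\begin{Definition}\label{def:qc}
The energy $e$ is \emph{quasiconvex at} $\bz\in\cD_+$ if $\la\mu,e(\cdot|\bz)\ra\ge0$ for all $\mu\in\cY(\bF)$. It is \emph{strongly quasiconvex at} $\bz$ if, for some $c_0=c_0(\bz)>0$,
\begin{equation}\label{sqc}
\la\mu,e(\cdot|\bz)\ra\ge c_0\la\mu,m(\cdot-\bz)\ra\qquad\text{for all }\mu\in\cY(\bF).
\end{equation}
We denote by $\cS\subset\cD_+$ the set of states at which $e$ is strongly quasiconvex.
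\end{Definition}

The left-hand side of \eqref{sqc} is well defined in $(-\infty,\infty]$ by Lemma \ref{lem:bounds}(a). Testing with measures in place of functions is Pedregal's closed quasiconvexity \cite{Ped}. Under \eqref{pq}, condition \eqref{sqc} follows from the one used in \cite{GVK}; see Section 5.

\subsection{Dissipative measure-valued solutions}
Fix a mean deformation gradient $F_*\in\M$ and $r\in L^\infty(Q_T)$. The quotient $r/\theta$ is read as $0$ where $r=0$.

A \emph{strong solution} is a pair $(\bar y,\bar\eta)$, with $\bar y-F_*x$ and $\bar\eta$ periodic, such that $\bz=(\nabla\bar y,\bar\eta)$ and $\bar v=\partial_t\bar y$ are Lipschitz on $[0,T]\times Q$, $\bz$ takes values in $\cD_+$, and
\[
\partial_t\bar v=\dv\bar\Sigma,\qquad\partial_t\bar\eta=r/\bar\theta\qquad\text{a.e.}
\]
Here $\bar\Sigma=\Sigma(\bz)$, and similarly for $\bar e$, $\bar\theta$, $\bar\tau$. In case (S) we also require $\bar y\in C^4([0,T]\times\R^d)$.

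We write $(\lambda,\lambda_v)\in\cD\times\R^d$ for the variables of a Young measure, with $\lambda=(\lambda_F,\lambda_\eta)$, and $[g]_0^t=g(t)-g(0)$.

\begin{Definition}\label{def:mv}
A \emph{dissipative measure-valued solution} with defect constant $\kappa\ge0$ consists of a motion $y$ with
\[
y-F_*x\in W^{1,\infty}(0,T;L^2(Q))\cap L^\infty(0,T;W^{1,p}(Q)),
\]
a Young measure $(\nu_{t,x})_{(t,x)\in Q_T}$ on $\cD\times\R^d$, and an initial Young measure $(\nu_{0,x})_{x\in Q}$, with the following properties. The barycentres are denoted by $z=(F,\eta)$ and $v$, and values at $t=0$ are computed from $\nu_{0,x}$.
\begin{enumerate}
\item[(i)] $\int\la\nu_{t,x},H+|\lambda_v|^2\ra$ is essentially bounded in $t$ and finite at $t=0$, and $\la\nu,|r/\theta|\ra\in L^1(Q_T)$. Moreover $v=\partial_ty$ and $F=\nabla y$, the latter also at $t=0$.
\item[(ii)] The $\lambda$-marginal of $\nu_{t,x}$ lies in $\cY(\nabla y(t,x))$ for a.e.\ $(t,x)$.
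\item[(iii)] For a.e.\ $t$,
\begin{equation}\label{energy}
\gamma(t):=\int_0^t\!\!\int r-\Big[\int\la\nu,\tfrac12|\lambda_v|^2+e\ra\Big]_0^t\ge0 .
\end{equation}
\item[(iv)] For every nonnegative $\varphi\in C^1([0,T]\times Q)$ and a.e.\ $t$,
\begin{equation}\label{entropy}
\Big[\int\eta\varphi\Big]_0^t\ge\int_0^t\!\!\int\eta\,\partial_t\varphi+\la\nu,r/\theta\ra\varphi .
\end{equation}
\item[(v)] For every $\varphi\in C^1([0,T]\times\R^d;\R^d)$ that is $\mathbb Z^d$-periodic in case (R), or $F_*\mathbb Z^d$-periodic in case (S), and for a.e.\ $t$,
\begin{equation}\label{momentum}
|\mathcal M_t(\varphi)|\le\kappa\int_0^t\gamma(s)\|\nabla\varphi(s)\|_{L^\infty}\,ds .
\end{equation}
In case (R),
\[
\mathcal M_t(\varphi)=\Big[\int v\cdot\varphi\Big]_0^t-\int_0^t\!\!\int\big(v\cdot\partial_t\varphi-\la\nu,\Sigma\ra:\nabla\varphi\big).
\]
In case (S), with $\varphi$ and its derivatives evaluated at the position $y$,
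\[
\mathcal M_t(\varphi)=\Big[\int v\cdot\varphi\Big]_0^t-\int_0^t\!\!\int\big(v\cdot\partial_t\varphi+\la\nu,\lambda_v\otimes\lambda_v-\tau\ra:\nabla\varphi\big).
\]
\end{enumerate}
\end{Definition}

\begin{Remark}
For $\kappa=0$, \eqref{momentum} is the averaged balance of momentum. Taking $\kappa>0$ enlarges the class by allowing concentrations of the flux that are dominated by the energy defect, as in \cite{FGSW}.

The form used in case (S) is the Eulerian balance of momentum pulled back to the reference configuration. It is the dynamic counterpart of the equilibrium equation in \cite{Ball}, and each of its terms is integrable by $(H_3)$. For a weak solution with Lipschitz $y$ and integrable $\Sigma$, it follows from $\eqref{system}_2$ by testing with $\varphi(t,y(t,x))$. We do not assume that $y$ is injective.
\end{Remark}

Our only restriction involving the temperature of the measure-valued solution is that, for some $C_*\ge0$,
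\begin{equation}\label{heat}
r(t,x)/\theta(\lambda)\ge-C_*H(\lambda)\qquad\nu_{t,x}\text{-a.e., for a.e.\ }(t,x).
\end{equation}
This is automatic if $r=0$, if $r\ge0$ and $\theta\ge0$, or if $\theta\ge\delta>0$ on the states charged by $\nu$.

\section{The relative entropy inequality}

Consider a strong solution and a dissipative measure-valued solution with the same $F_*$ and $r$. The displacement $w=y-\bar y$ is periodic. We measure the distance between the two solutions by
\[
\Delta(t)=\int\Big(\big\la\nu_{t,x},|\lambda_v-\bar v|^2+N(\lambda,\bz)\big\ra+|w|^2\Big)+\gamma(t),\qquad\gamma(0)=0 .
\]
In case (R) put $u=\bar v$. In case (S), $\bF^{-1}$ is bounded, so $\bar y(t,\cdot)$ is a diffeomorphism of $\R^d$ by Hadamard's global inverse function theorem. The spatial velocity $\bar u$, defined by $\bar u(t,\bar y(t,x))=\bar v(t,x)$, is then $F_*\mathbb Z^d$-periodic and of class $C^3$, and we put $u(t,x)=\bar u(t,y(t,x))$. In both cases
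\begin{equation}\label{uv}
|u-\bar v|\le C|w| .
\end{equation}
The relative entropy is
\[
\mathcal E(t)=\int\big\la\nu_{t,x},\tfrac12|\lambda_v-u|^2+e(\lambda|\bz)\big\ra+\gamma(t).
\]
In case (R) the computation below is that of \cite{CGT2,GVK}, except that the thermal terms are grouped so that no upper bound on $\theta$ is needed.

\begin{Proposition}\label{prop:re}
If \eqref{heat} holds, then $\mathcal E(t)\le\mathcal E(0)+C\int_0^t\Delta(s)\,ds$ for a.e.\ $t$, where $C$ depends only on $e$, $r$, $\kappa$, $C_*$ and the strong solution.
\end{Proposition}

\begin{proof}
By mollification, \eqref{entropy} extends to Lipschitz test functions. So does \eqref{momentum} in case (R), with the Lipschitz constant of $\varphi$ on the right. Expanding $\mathcal E$ and using \eqref{energy}, we get
\[
[\mathcal E]_0^t=\int_0^t\!\!\int r+[P]_0^t-[A]_0^t,
\]
where
\[
P=\int\tfrac12|u|^2-v\cdot u,\qquad A=\int\bar e+\bar\Sigma:\nabla w+\bar\theta(\eta-\bar\eta).
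\]

\noindent\underline{Step 1}: \emph{The term $A$.} We have $\partial_t\bar e=\bar\Sigma:\nabla\bar v+r$. Testing $\partial_t\nabla w=\nabla(v-\bar v)$ with $\bar\Sigma$, and \eqref{entropy} with $\bar\theta$, gives
\begin{align*}
\Big[\int\bar\Sigma:\nabla w\Big]_0^t&=\int_0^t\!\!\int\partial_t\bar\Sigma:\nabla w-\partial_t\bar v\cdot(v-\bar v),\\
\Big[\int\bar\theta(\eta-\bar\eta)\Big]_0^t&\ge\int_0^t\!\!\int\partial_t\bar\theta\,(\eta-\bar\eta)+\bar\theta\la\nu,r/\theta\ra-r .
\end{align*}
Since $D^2e$ is symmetric and $\partial_t\bz=(\nabla\bar v,r/\bar\theta)$,
\[
\partial_t\bar\Sigma:\nabla w+\partial_t\bar\theta\,(\eta-\bar\eta)=\nabla\bar v:D\Sigma(\bz)(z-\bz)+\frac r{\bar\theta}D\theta(\bz)(z-\bz).
\]
Write $\Sigma_{\rm lin}=\bar\Sigma+D\Sigma(\bz)(z-\bz)$ and
\[
\mathcal R(\lambda)=r-\bar\theta\,\frac r{\theta(\lambda)}-\frac r{\bar\theta}D\theta(\bz)(\lambda-\bz).
\]
The preceding relations give
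\begin{equation}\label{A}
\int_0^t\!\!\int r-[A]_0^t\le\int_0^t\!\!\int\partial_t\bar v\cdot(v-\bar v)-\Sigma_{\rm lin}:\nabla\bar v+\la\nu,\mathcal R\ra .
\end{equation}
For $\lambda$ near $\bz$ we have $\mathcal R(\lambda)=-r\bar\theta\,(1/\theta)(\lambda|\bz)=O(|\lambda-\bz|^2)$. Elsewhere $\mathcal R\le CH$ holds $\nu$-a.e.\ by \eqref{heat}. Hence $\la\nu,\mathcal R\ra\le C\la\nu,N(\cdot,\bz)\ra$.

\smallskip
\noindent\underline{Step 2}: \emph{The term $P$ in case {\rm(R)}.} By the definition of $\mathcal M_t$,
\[
[P]_0^t=\int_0^t\!\!\int\big(-\partial_t\bar v\cdot(v-\bar v)+\la\nu,\Sigma\ra:\nabla\bar v\big)-\mathcal M_t(\bar v).
\]
Add this to \eqref{A} and note that $\la\nu,\Sigma\ra-\Sigma_{\rm lin}=\la\nu,\Sigma(\cdot|\bz)\ra$. The claim follows from Lemma \ref{lem:bounds}(b) and \eqref{momentum}.

\smallskip
\noindent\underline{Step 3}: \emph{The term $P$ in case {\rm(S)}.} Let $L$ and $a$ be the values of $\nabla\bar u$ and $\partial_t\bar u+(\nabla\bar u)\bar u$ at $(t,y)$, and let $\bar L$, $\bar a$ be their values at $(t,\bar y)$. Then $\bar L\bF=\nabla\bar v$ and $\bar a=\partial_t\bar v=\dv\bar\Sigma$. The chain rule gives $\partial_tu=a+L(v-u)$, and therefore
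\begin{equation}\label{P}
[P]_0^t=\int_0^t\!\!\int\Big(-(v-u)\cdot a-\big\la\nu,(\lambda_v-u)\cdot L(\lambda_v-u)\big\ra+\la\nu,\tau\ra:L\Big)-\mathcal M_t(\bar u).
\end{equation}
Let $\approx$ denote equality up to terms bounded in modulus by a constant times $\la\nu,|\lambda_v-\bar v|^2+N\ra+|w|^2$. By \eqref{uv}, the middle term in \eqref{P} is $\approx0$. Since $|a-\bar a|\le C|w|$ and $u=\bar v+\bar Lw+O(|w|^2)$,
\[
-(v-u)\cdot a\approx-\partial_t\bar v\cdot(v-\bar v)+\bar Lw\cdot\dv\bar\Sigma .
\]
Next, decompose
\[
\la\nu,\tau\ra:L=\la\nu,\tau\ra:\bar L+\bar\tau:(L-\bar L)+\la\nu,\tau-\bar\tau\ra:(L-\bar L).
\]
The last term is $\approx0$ by Lemma \ref{lem:bounds}(b), because $|L-\bar L|\le C\min\{|w|,1\}$. The same lemma and Taylor's formula for $\nabla\bar u$ give, with summation over repeated indices,
\begin{align*}
\la\nu,\tau\ra:\bar L&\approx\big(\bar\tau+D\tau(\bz)(z-\bz)\big):\bar L=\Sigma_{\rm lin}:\nabla\bar v+\bar\Sigma:(\bar L\nabla w),\\
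\bar\tau:(L-\bar L)&\approx\bar\Sigma_{i\alpha}\bF_{j\alpha}\,\partial_j\partial_k\bar u_i(t,\bar y)\,w_k=\bar\Sigma_{i\alpha}(\partial_\alpha\bar L_{ik})w_k .
\end{align*}
Thus the integrand in \eqref{P} is
\[
\approx-\partial_t\bar v\cdot(v-\bar v)+\Sigma_{\rm lin}:\nabla\bar v+\dv(\bar\Sigma^T\bar Lw).
\]
The divergence integrates to zero, and the other two terms cancel their counterparts in \eqref{A}. We conclude by \eqref{momentum}.
\end{proof}

\section{Measure-valued versus strong uniqueness and its converse}

We use here Theorem \ref{thm:garding} of Section 6, whose proof does not involve the equations. It shows that $\cS$ is open. It also shows that, if the strong solution takes values in $\cS$, then for a.e.\ $t$
\begin{equation}\label{gardingt}
\int\la\nu_{t,x},N(\cdot,\bz)\ra\le C_0\int\la\nu_{t,x},e(\cdot|\bz)\ra+C_1\int|w|^2,
\end{equation}
with constants depending only on $e$ and the strong solution.

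\begin{Theorem}\label{thm:main}
Assume $(H_1)$--$(H_3)$ in case {\rm(R)} or {\rm(S)}. Let $(\bar y,\bar\eta)$ be a strong solution such that $e$ is strongly quasiconvex at $\bz(t,x)$ for every $(t,x)\in[0,T]\times Q$. Then every dissipative measure-valued solution with the same $F_*$ and $r$ that satisfies \eqref{heat} obeys
\begin{equation}\label{stability}
\Delta(t)\le C\Delta(0)\qquad\text{for a.e.\ }t\in(0,T),
\end{equation}
where $C$ depends only on $e$, $r$, $T$, $\kappa$, $C_*$ and the strong solution. In particular, if $\nu_{0,x}=\delta_{(\bz,\bar v)(0,x)}$ a.e., then $\nu_{t,x}=\delta_{(\bz,\bar v)(t,x)}$ a.e.\ in $Q_T$ and $\gamma=0$.
\end{Theorem}

\begin{proof}
By \eqref{uv} and \eqref{gardingt},
\[
\mathcal E(t)\ge c\Delta(t)-C\|w(t)\|_{L^2}^2 .
\]
By \eqref{uv} and Lemma \ref{lem:bounds}(b), $\mathcal E(0)\le C\Delta(0)$. Since $\partial_tw=v-\bar v$, Jensen's inequality gives $\|w(t)\|_{L^2}^2\le\Delta(0)+\int_0^t\Delta$. Proposition \ref{prop:re} now yields
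\[
\Delta(t)\le C\Delta(0)+C\int_0^t\Delta(s)\,ds .
\]
As $\Delta\in L^\infty(0,T)$, Gr\"onwall's inequality proves \eqref{stability}.

If the initial data agree, then $w(0,\cdot)$ is constant. Adding this constant to $\bar y$ leaves $(\bz,\bar v)$ unchanged and makes $\Delta(0)=0$.
\end{proof}

Isothermal elastodynamics with stored energy $W$ is included by taking $e=W(F)+\exp\eta$, $r=0$ and $\eta\equiv0$. Our first application is to quasiconvex materials that satisfy \eqref{blowup} and have constant specific heat.

\begin{Corollary}\label{cor:det}
Let $p\ge d$ and $\beta>0$. Let $W\in C^3(\Rdd)$ be nonnegative and quasiconvex, with $c|F|^p-C\le W(F)\le C(1+|F|^p)$. Set
\[
e(F,\eta)=W(F)+|F|^2+\frac{\exp\eta}{(\det F)^\beta}\quad\text{if }\det F>0,
\]
and $e=\infty$ otherwise. Then $(H_1)$--$(H_3)$ hold in case {\rm(S)} and $\cS=\cD$. Hence, for $r\ge0$, every strong solution is unique and stable among dissipative measure-valued solutions.
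\end{Corollary}

\begin{proof}
Put $g(s,\eta)=s^{-\beta}\exp\eta$ for $s>0$, so that $\theta=g(\det F,\eta)>0$. Hypothesis $(H_1)$ is clear. For $(H_2)$, note that either $|F|\ge\exp(\eta/(2d\beta))$ or $g(\det F,\eta)\ge\exp(\eta/2)$. For $(H_3)$, use $\tau=DW(F)F^T+2FF^T-\beta\theta I$ and the standard bound $|DW|\le C(1+|F|^{p-1})$ for quasiconvex functions of $p$-growth.

Let $\mu\in\cY(\bF)$. Since $\pm\det$ are quasiconvex and $p\ge d$, we have $\la\mu,\det\ra=\det\bF$. Together with \eqref{jensen} for $W$, this gives
\[
\la\mu,e(\cdot|\bz)\ra\ge\big\la\mu,|\lambda_F-\bF|^2+g(\det\lambda_F,\lambda_\eta\,|\det\bF,\bar\eta)\big\ra .
\]
The Hessian of $g$ is positive definite on the half-plane $s>0$. So the last term is at least $c(\bz)\,m(\lambda_\eta-\bar\eta)$, and \eqref{sqc} follows.
\end{proof}

In the second application $e$ need not even be rank-one convex.

\begin{Corollary}\label{cor:well}
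Assume $(H_1)$--$(H_3)$ with $p\ge2$. Let $\eta_0\in\operatorname{int}J$ and $Z_0=SO(d)\times\{\eta_0\}$. Suppose that for some $\theta_0>0$ and $e_0\in\R$ the function $e-\theta_0\eta-e_0$ vanishes on $Z_0$ and is bounded below by $c\,m(\dist(\cdot,Z_0))$, with $c>0$. Then there is $\delta>0$ such that Theorem \ref{thm:main} applies to every strong solution with $\dist(\bz,Z_0)\le\delta$.
\end{Corollary}

\begin{proof}
Since $\cS$ is open and $Z_0$ is compact, it suffices to show that $Z_0\subset\cS$. At $\bz\in Z_0$ we have $\Sigma=0$ and $\theta=\theta_0$, so $e(z|\bz)=e(z)-\theta_0\eta-e_0$. The hypothesis, combined with Lemma \ref{lem:bounds}(a) for large $|F|$, gives
\[
e(z|\bz)\ge c\big(\dist^2(F,SO(d))+m(\eta-\eta_0)\big).
\]
For $\phi\in C^\infty(Q)$, the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} provides a rotation $R$ with
\[
C\int\dist^2(\bF+\nabla\phi,SO(d))\ge\int|\bF+\nabla\phi-R|^2\ge\int|\nabla\phi|^2,
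\]
where $C=C(d)$ and the last step uses $\int\nabla\phi=0$. By (Y1) and $p\ge2$, this inequality passes to all measures in $\cG(\bF)$. This proves \eqref{sqc}.
\end{proof}

We now show that the set $\cS$ in Theorem \ref{thm:main} cannot be enlarged.

\begin{Theorem}\label{thm:converse}
Assume $(H_1)$--$(H_3)$ in case {\rm(R)} or {\rm(S)}, and let $r=0$.
\begin{itemize}
\item[(a)] If a strong solution takes a value $\bz_0$ at which $e$ is not quasiconvex, then there is a different dissipative measure-valued solution with the same Dirac initial data. If $(\bz,\bar v)$ is constant, one can take $\kappa=0$.
\item[(b)] Let $\bz_0=(\bF_0,\bar\eta_0)\in\cD_+$. The solution $(\bF_0x,\bar\eta_0)$ satisfies \eqref{stability}, with one constant $C$ for all dissipative measure-valued solutions with $\kappa=0$, if and only if $\bz_0\in\cS$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\mu\in\cY(\bF_0)$ with $b:=\la\mu,e(\cdot|\bz_0)\ra<\infty$. Then $\la\mu,H\ra<\infty$ by Lemma \ref{lem:bounds}(a). For $\bz$ near $\bz_0$ let $B$ be the matrix with $\bF_0^B=\bF$, and let $\mu^{\bz}$ be the image of $\mu$ under $(F,\eta)\mapsto(F^B,\eta)$. Composition with $F\mapsto F^B$ preserves quasiconvexity and $p$-growth, so $\mu^{\bz}\in\cY(\bF)$. For small $s>0$ define
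\[
\mu_s^{\bz}=s\mu^{\bz}+(1-s)\delta_{(\bF,\eta_s)},\qquad\eta_s=\frac{\bar\eta-s\la\mu,\lambda_\eta\ra}{1-s}.
\]
This measure lies in $\cY(\bF)$ and has barycentre $\bz$. Since $\eta_s-\bar\eta=O(s)$,
\begin{equation}\label{gain}
\la\mu_s^{\bz_0},e\ra-e(\bz_0)=\la\mu_s^{\bz_0},e(\cdot|\bz_0)\ra=sb+O(s^2).
\end{equation}
By Lemma \ref{lem:bounds}(c), the map $\bz\mapsto\la\mu_s^{\bz},e\ra$ is continuous at $\bz_0$.

(a) Choose $\mu$ with $b<0$ and fix $s$ such that \eqref{gain} is negative. On some nonempty open set $O\subset Q_T$ we then have
\[
\la\mu_s^{\bz(t,x)},e\ra\le e(\bz(t,x))-c,\qquad\la\mu_s^{\bz(t,x)},H\ra\le C .
\]
Put $y=\bar y$. Let $\nu=\mu_s^{\bz}\otimes\delta_{\bar v}$ on $O$, and $\nu=\delta_{(\bz,\bar v)}$ elsewhere and at $t=0$. The barycentres are those of the strong solution, so (i), (ii) and (iv) of Definition \ref{def:mv} hold. If $O_t$ is the section of $O$ at time $t$, then $\gamma(t)\ge c|O_t|$, which gives (iii). By $(H_3)$, the averaged momentum flux differs from that of the strong solution by at most $C|O_t|$ in $L^1(Q)$. This gives (v) for some $\kappa$.

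If $(\bz,\bar v)$ is constant, take $O=Q_T$. The averaged flux is then constant and $y$ is affine, so $\mathcal M_t=0$ by periodicity of the test functions.

(b) Sufficiency is Theorem \ref{thm:main}. For necessity, take any $\mu$ as above and choose $\zeta\in\R^d$ such that $\frac12|\zeta|^2$ is the positive part of \eqref{gain}. Then
\[
y=\bF_0x,\qquad\nu_{0,x}=\delta_{\bz_0}\otimes\tfrac12(\delta_\zeta+\delta_{-\zeta}),\qquad\nu_{t,x}=\mu_s^{\bz_0}\otimes\delta_0\quad(t>0)
\]
is a solution with $\kappa=0$. It satisfies $\Delta(0)=|\zeta|^2\le2sb^++O(s^2)$ and $\Delta(t)\ge s\la\mu,m(\cdot-\bz_0)\ra$. Dividing \eqref{stability} by $s$ and letting $s\to0$ gives
\[
\la\mu,m(\cdot-\bz_0)\ra\le2Cb^+ .
\]
If $b\le0$, this forces $\mu=\delta_{\bz_0}$ and hence $b=0$. Thus \eqref{sqc} holds with $c_0=1/(2C)$.
\end{proof}

\section{Localisation in time and the case of polynomial growth}

We check that Theorem \ref{thm:main} contains \cite[Theorem 1]{GVK}. The solutions considered there are defined through generating sequences, so we first recover condition (ii) of Definition \ref{def:mv}. The next lemma plays the role of the localisation results in \cite{KS,GVK}.

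\begin{Lemma}\label{lem:loc}
Let $(y^j)$ be bounded in $L^\infty(0,T;W^{1,p}(Q))$, with $(\partial_t\nabla y^j)$ bounded in $L^\infty(0,T;H^{-1}(Q))$. If $(\nabla y^j)$ generates $(\mu_{t,x})$ with barycentre $\nabla y$, then $\mu_{t,x}\in\cG(\nabla y(t,x))$ a.e.
\end{Lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\nabla y^j(t)\rightharpoonup\nabla y(t)$ in $L^p(Q)$ for every $t$. Let $G$ be Lipschitz and quasiconvex. Since $p>1$, the functions $G(\nabla y^j)$ are equiintegrable, both at fixed $t$ and on $Q_T$. For a cube $Q'\subset Q$ and an interval $I'\subset(0,T)$, weak lower semicontinuity of quasiconvex integrals \cite{AF} and Fatou's lemma give
\[
\int_{I'}\!\int_{Q'}G(\nabla y)\le\liminf_j\int_{I'}\!\int_{Q'}G(\nabla y^j)=\int_{I'}\!\int_{Q'}\la\mu_{t,x},G\ra .
\]
Hence \eqref{jensen} holds a.e.\ for each $G$ in the countable family of (Y2). Finally, $\mu_{t,x}$ has finite $p$-th moment a.e.
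\end{proof}

The measure-valued solutions of \cite{GVK} therefore satisfy Definition \ref{def:mv} in case (R), with $F_*=0$ and $\kappa=0$. Their concentration measure has time marginal $\gamma(t)\,dt$.

After adding a constant, the energies of \cite{GVK} satisfy $(H_1)$--$(H_3)$ with $J=\R$. The assumption $\theta\ge\delta$ made there gives \eqref{heat} and $\bar\theta>0$. It has to be read on the states taken by the solutions, since it cannot hold for all $\eta\in\R$ when $e$ is bounded below.

Finally, strong quasiconvexity in the sense of \cite{GVK} implies
\[
\int e(\bF+\nabla\phi,\bar\eta+\psi|\bz)\ge c_0\int|\nabla\phi|^2+|\psi|^2\qquad\text{for }\phi\in C^\infty(Q),\ \psi\in L^\infty(Q).
\]
By \eqref{pq}, the function
\[
g(\xi)=\min_{s\in\R}\big\{e(\bF+\xi,\bar\eta+s|\bz)-c_0m((\xi,s))\big\}
\]
is continuous with $p$-growth, and its minimisers $s$ are locally bounded in $\xi$. Taking for $\psi(x)$ the smallest minimiser at $\xi=\nabla\phi(x)$ gives $\int g(\nabla\phi)\ge0$. By (Y1), $\la\mu,g\ra\ge0$ for all $\mu\in\cG(0)$, and this implies \eqref{sqc}.

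\section{The G\aa rding inequality}

Fix a modulus of continuity $\omega$. For compact $K\subset\cD_+$, let $\cU_K$ be the set of maps $\bz=(\bF,\bar\eta):Q\to K$ with modulus of continuity $\omega$. In case (S) we also require $\bF=\nabla\bar y$ for some $\bar y\in C^1(\R^d;\R^d)$.

Until Theorem \ref{thm:garding}, $K$ is a compact set on which \eqref{sqc} holds with a single constant $c_0$, and $K_\delta$ is its closed $\delta$-neighbourhood. The first lemma reduces the problem to the variable $F$.

\begin{Lemma}\label{lem:pointwise}
There are $\delta,c,\Lambda>0$ such that $K_\delta\subset\cD_+$, $e_{\eta\eta}\ge c_0$ on $K_\delta$, and
\begin{equation}\label{pointwise}
cN(z,\bz)\le e(z|\bz)+\Lambda m(F-\bF)\qquad\text{for all }z\in\cD,\ \bz\in K_\delta .
\end{equation}
\end{Lemma}

\begin{proof}
Taking $\mu=\delta_{(\bF,\eta)}$ in \eqref{sqc} gives
\begin{equation}\label{etaconv}
e(\bF,\eta|\bz)\ge c_0m(\eta-\bar\eta)\qquad\text{for }\bz\in K .
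\end{equation}
In particular $e_{\eta\eta}\ge2c_0$ on $K$. Fix $\rho\in(0,1)$ such that $K_{2\rho}\subset\cD_+$ and $e_{\eta\eta}\ge c_0$ on $K_{2\rho}$, and let $\bz\in K_\rho$.

If $|z-\bz|\le\rho$, Taylor's formula and Young's inequality give
\[
e(z|\bz)\ge\tfrac{c_0}4|\eta-\bar\eta|^2-C|F-\bF|^2 .
\]
Since $H$ is bounded on $K_{2\rho}$, \eqref{pointwise} holds in this range for large $\Lambda$. By Lemma \ref{lem:bounds}(a), it also holds when $H(z)\ge h_0$, for $h_0$ large enough.

It remains to find an integer $j\ge1/\rho$ such that $e(z|\bz)+jm(F-\bF)\ge1/j$ whenever $\bz\in K_{1/j}$, $|z-\bz|\ge\rho$ and $H(z)\le h_0$. If there were none, a sequence of counterexamples would have a limit point $(z,\bz)$ with $\bz\in K$, because $\{H\le h_0\}$ is compact. As $e(\cdot|\cdot)$ is bounded below and lower semicontinuous, this point would satisfy $F=\bF$, $|\eta-\bar\eta|\ge\rho$ and $e(z|\bz)\le0$. This contradicts \eqref{etaconv}.
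\end{proof}

For $\bz\in K_\delta$, $\xi\in\Rdd$ and $k\in\mathbb N$ define
\begin{align*}
f(\bz,\xi)&=\inf_\eta e(\bF+\xi,\eta|\bz),& q_{\bz}(\xi)&=\tfrac12\min_{s\in\R}D^2e(\bz)[(\xi,s),(\xi,s)],\\
f_k(\bz,\xi)&=\min\{f(\bz,\xi),\,k(1+|\xi|^p)\},& n_k(\bz,\xi)&=f_k(\bz,\xi)+\Lambda m(\xi).
\end{align*}
Thus $f$ is the relative Helmholtz free energy at temperature $\bar\theta$, and $f=\infty$ when $\bF+\xi\notin\M$. Since $e_{\eta\eta}\ge c_0$, $q_{\bz}$ is a quadratic form depending continuously on $\bz$. The truncations $f_k$ are needed to pass from functions to Young measures.

\begin{Lemma}\label{lem:f}
There are $\rho,c,C>0$, independent of $k\ge1$ and $\bz\in K_\delta$, such that:
\begin{itemize}
\item[(a)] $f_k$ is continuous and $n_k(\bz,\xi)\ge c\,m(\xi)(1+|\xi|^p)$;
\item[(b)] if $|\xi|\le\rho$, then $f_k(\bz,\xi)=f(\bz,\xi)$ and $|f(\bz,\xi)-q_{\bz}(\xi)|\le C|\xi|^3$;
\item[(c)] if $|B|\le\rho$ and $\bF+\xi'=(\bF+\xi)^B$, then $f_k(\bz,\xi')-f_k(\bz,\xi)$ and $|m(\xi')-m(\xi)|$ are both at most
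\[
C|B|\big(|B|+m(\xi)^{1/2}+n_k(\bz,\xi)\big);
\]
\item[(d)] if $\bz\in K$, then $\la\mu,f(\bz,\cdot)\ra\ge c_0\la\mu,m\ra$ for all $\mu\in\cG(0)$, and $q_{\bz}(\xi)\ge c_0|\xi|^2$ for all $\xi$ of rank one.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By $(H_1)$ and Lemma \ref{lem:bounds}(a), $f$ is lower semicontinuous and the infimum is attained when it is finite. On the open set where $\bF+\xi\in\M$, $f$ is an infimum of continuous functions, hence upper semicontinuous. So $f$ is continuous with values in $(-\infty,\infty]$, and $f_k$ is continuous.

If $z=(\bF+\xi,\eta)$ realises the infimum, \eqref{pointwise} reads
\begin{equation}\label{minimiser}
c\,m(z-\bz)H(z)\le f(\bz,\xi)+\Lambda m(\xi).
\end{equation}
The lower bound follows, since $m(z-\bz)\ge m(\xi)$ and $H(z)\ge c(1+|\xi|^p)$.

(b) For small $\xi$, the choice $\eta=\bar\eta$ shows that $f\le C|\xi|^2\le1$, so $f_k=f$. By \eqref{minimiser}, every minimiser then satisfies $|\eta-\bar\eta|\le C|\xi|$. The minimiser $s$ in the definition of $q_{\bz}$ also satisfies $|s|\le C|\xi|$. Taylor's formula at these two minimisers gives the two-sided estimate.

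(c) Note that $|\xi'-\xi|\le C|B|(1+|\xi|)$. For small $\rho$ and $|\xi|\ge2$ we have $m(\xi')=m(\xi)=1$. For $|\xi|\le2$, the bound on $m$ holds because $m^{1/2}$ is $1$-Lipschitz.

We turn to $f_k$. If $f_k(\bz,\xi)=k(1+|\xi|^p)$, then
\[
f_k(\bz,\xi')\le k(1+|\xi'|^p)\le(1+C|B|)f_k(\bz,\xi),
\]
which suffices. Otherwise $f_k(\bz,\xi)=e(z|\bz)$ for a minimiser $z=(\bF+\xi,\eta)$, and
\[
f_k(\bz,\xi')-f_k(\bz,\xi)\le e(\bF+\xi',\eta|\bz)-e(\bF+\xi,\eta|\bz).
\]
If $|\xi|\le\rho$ with $\rho$ small, then $|\Sigma-\Sigma(\bz)|\le C(|\xi|+|B|)$ on the segment joining these two states. The difference is therefore at most $C|B|(|\xi|+|B|)$. If $|\xi|>\rho$, it is at most $C|B|H(z)$ by Lemma \ref{lem:bounds}(c), and $H(z)\le Cn_k(\bz,\xi)$ by \eqref{minimiser}.

(d) We may assume $\la\mu,f(\bz,\cdot)\ra<\infty$. On $\M-\bF$ the smallest minimiser $\eta(\xi)$ is lower semicontinuous, hence Borel. The first claim follows by applying \eqref{sqc} to the image of $\mu$ under $\xi\mapsto(\bF+\xi,\eta(\xi))$. For $\xi$ of rank one, take $\mu=\frac12(\delta_{s\xi}+\delta_{-s\xi})\in\cG(0)$, let $s\to0$ and use (b).
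\end{proof}

The functions $f_k$ need not inherit the Jensen inequality in (d). The next lemma recovers it in the limit, even for variations carried by sets of vanishing measure.

\begin{Lemma}\label{lem:limit}
Let $\bz_k:Q\to K_\delta$ be continuous and converge uniformly to $\bz:Q\to K$. Let $b_k\in W^{1,\infty}(Q)$ vanish outside measurable sets $X_k\subset Q$ with $|X_k|>0$, and suppose that
\[
\int|\nabla b_k|^p=O(|X_k|),\qquad\int|b_k|=o(|X_k|).
\]
Then
\[
\liminf_k\frac1{|X_k|}\int\big(f_k(\bz_k,\nabla b_k)-c_0m(\nabla b_k)\big)\ge0 .
\]
\end{Lemma}

\begin{proof}
Outside $X_k$ we have $\nabla b_k=0$ a.e., and the integrand vanishes there. Let $\sigma_k$ be the distribution of $(x,\nabla b_k(x))$ when $x$ is uniformly distributed in $X_k$. These measures have bounded $p$-th moments. Along a subsequence realising the lower limit, they therefore converge narrowly to a probability measure $\sigma$ on $Q\times\Rdd$ with finite $p$-th moment. Disintegrate it as $\sigma=\pi(dx)\otimes\mu_x(d\xi)$.

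Let $G$ be Lipschitz and quasiconvex with $G(0)=0$, and let $\zeta\in C^\infty(Q)$. Testing quasiconvexity with $\zeta b_k$ gives
\[
0\le\frac1{|X_k|}\int_{X_k}G(\zeta\nabla b_k+b_k\otimes\nabla\zeta)\longrightarrow\int_{Q\times\Rdd}G(\zeta(x)\xi)\,d\sigma .
\]
The convergence holds because $\int|b_k|=o(|X_k|)$ and $p>1$. Letting $\zeta$ tend boundedly and $\pi$-a.e.\ to the indicator of a Borel set, we find $\la\mu_x,G\ra\ge0$ for $\pi$-a.e.\ $x$. By (Y2), $\mu_x\in\cG(0)$ for $\pi$-a.e.\ $x$.

Fix $j$. We have $f_k\ge f_j$ for $k\ge j$, and $f_j-c_0m$ is continuous and bounded below. The lower limit in the statement is thus at least
\[
\int_Q\la\mu_x,f_j(\bz(x),\cdot)-c_0m\ra\,d\pi(x).
\]
Let $j\to\infty$ by monotone convergence and apply Lemma \ref{lem:f}(d).
\end{proof}

\begin{Proposition}\label{prop:garding}
There is an integer $k\ge1/\delta$ such that, for all $\bz\in\cU_{K_{1/k}}$ and $\phi\in C^\infty(Q)$,
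\begin{equation}\label{gardingf}
\frac1k\int m(\nabla\phi)\le\int f_k(\bz,\nabla\phi)+k\int m(\phi).
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that \eqref{gardingf} fails for every $k\ge1/\delta$, for some $\bz_k$ and $\phi_k$. Put $\alpha_k^2=\int m(\nabla\phi_k)$. Then $0<\alpha_k\le1$, since $f_k(\cdot,0)=0$. We have
\begin{gather}
\limsup_k\alpha_k^{-2}\int f_k(\bz_k,\nabla\phi_k)\le0,\label{contra}\\
\int n_k(\bz_k,\nabla\phi_k)+\int m(\nabla\phi_k)(1+|\nabla\phi_k|^p)+k\int m(\phi_k)\le C\alpha_k^2,\label{apriori}
\end{gather}
where \eqref{apriori} follows by adding $\Lambda\alpha_k^2$ to the failed inequality and using Lemma \ref{lem:f}(a). Along a subsequence, $\alpha_k\to\alpha$ and, by the Arzel\`a--Ascoli theorem, $\bz_k$ converges uniformly to some $\bz:Q\to K$.

\smallskip
\noindent\underline{Step 1}: \emph{We have $\alpha=0$.} By \eqref{apriori}, $(\nabla\phi_k)$ is bounded in $L^p$ and $\phi_k\to0$ in measure. Poincar\'e's inequality and Rellich's theorem then give $\phi_k\to0$ in $L^1$. Lemma \ref{lem:limit} with $b_k=\phi_k$ and $X_k=Q$ yields $\liminf_k\int f_k(\bz_k,\nabla\phi_k)\ge c_0\alpha^2$. In view of \eqref{contra}, $\alpha=0$.

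\smallskip
\noindent\underline{Step 2}: \emph{Choice of the truncation level.} Fix a small $\eps>0$. Below, $C$ is independent of $\eps$ and $k$, while $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ with $\eps$ fixed.

Let $M_k$ be the Hardy--Littlewood maximal function of the periodic function $|\nabla\phi_k|$. We use the standard estimates $|\nabla\phi_k|\le M_k$ and
\begin{gather*}
|\phi_k(x)-\phi_k(x')|\le C|x-x'|\big(M_k(x)+M_k(x')\big),\\
\ell\,|Q\cap\{M_k>\ell\}|\le C\int_{Q\cap\{|\nabla\phi_k|>\ell/2\}}|\nabla\phi_k| .
\end{gather*}
Integrating the last one in $\ell$ and using \eqref{apriori}, we obtain
\[
\int_0^1\ell^2\,|Q\cap\{M_k>\ell\}|\,\frac{d\ell}\ell\le C\int|\nabla\phi_k|\min\{2|\nabla\phi_k|,1\}\le C_2\alpha_k^2 .
\]
Set $\ell_*=\eps\exp(-C_2/\eps)$, so that $\int_{\ell_*}^\eps d\ell/\ell=C_2/\eps$. There is then $\ell_k\in[\ell_*,\eps]$ such that $E_k=Q\cap\{M_k>\ell_k\}$ satisfies
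\begin{equation}\label{level}
\ell_k^2|E_k|\le\eps\alpha_k^2 .
\end{equation}
In particular $|E_k|=O(\alpha_k^2)$ tends to zero.

On the periodic set $\Gamma_k=\{M_k\le\ell_k\}\subset\R^d$, the map $\phi_k$ is $C\ell_k$-Lipschitz. Extend it componentwise by McShane's formula,
\[
g_k^i(x)=\inf_{x'\in\Gamma_k}\big\{\phi_k^i(x')+C\ell_k|x-x'|\big\}.
\]
Then $g_k$ is periodic, $|\nabla g_k|\le C\ell_k$, and $\nabla g_k=\nabla\phi_k$ a.e.\ on $\Gamma_k$.

\smallskip
\noindent\underline{Step 3}: \emph{The estimate outside $E_k$.} The maps $g_k$ are equi-Lipschitz and tend to zero in measure, hence uniformly. For large $k$, \eqref{apriori} therefore gives
\[
\int|g_k|^2\le\int m(\phi_k)+\|g_k\|_{L^\infty}^2|E_k|=o(\alpha_k^2).
\]
By Lemma \ref{lem:f}(d), the continuous family $q_{\bz(x)}$ satisfies the Legendre--Hadamard condition with constant $c_0$. The classical G\aa rding inequality for quadratic forms thus gives
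\[
\int q_{\bz}(\nabla g_k)\ge\frac{c_0}2\int|\nabla g_k|^2-C\int|g_k|^2 .
\]
By \eqref{level}, the contribution of $E_k$ to the left-hand side is at most $C\eps\alpha_k^2$. Outside $E_k$ we have $|\nabla\phi_k|\le\eps$, so Lemma \ref{lem:f}(b) and the uniform convergence of $\bz_k$ give
\[
f_k(\bz_k,\nabla\phi_k)\ge q_{\bz}(\nabla\phi_k)-(C\eps+o(1))\,m(\nabla\phi_k).
\]
Consequently,
\begin{equation}\label{good}
\int_{Q\setminus E_k}f_k(\bz_k,\nabla\phi_k)\ge\frac{c_0}2\int_{Q\setminus E_k}m(\nabla\phi_k)-C\eps\alpha_k^2-o(\alpha_k^2).
\end{equation}

\smallskip
\noindent\underline{Step 4}: \emph{Removing the Lipschitz part.} We construct $b_k\in W^{1,\infty}(Q)$ vanishing on $\Gamma_k$ such that, at a.e.\ point,
\begin{equation}\label{bk}
\bF_k+\nabla b_k=(\bF_k+\nabla\phi_k)^B\quad\text{for some matrix $B$ with }|B|\le C\ell_k .
\end{equation}
In case (R), take $b_k=\phi_k-g_k$ and $B=\nabla g_k$.

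In case (S), write $\bF_k=\nabla\bar y_k$ and $y_k=\bar y_k+\phi_k$. The matrices $\bF_k^{-1}$ are uniformly bounded. By Hadamard's theorem, $\bar y_k$ is a diffeomorphism of $\R^d$ with $|\bar y_k(x)-\bar y_k(x')|\ge c|x-x'|$, where $c$ depends only on $K_\delta$. For small $\eps$ it follows that
\[
|y_k(x)-y_k(x')|\ge\tfrac c2|x-x'|\qquad\text{for }x,x'\in\Gamma_k .
\]
Hence $h_k(y_k(x)):=\phi_k(x)$, for $x\in\Gamma_k$, defines a $C\ell_k$-Lipschitz map on $y_k(\Gamma_k)$. This map and its domain are invariant under translations by the lattice $(\int\bF_k)\mathbb Z^d$. So is its McShane extension to $\R^d$, again called $h_k$. Therefore
\[
b_k=\phi_k-h_k\circ y_k
\]
is Lipschitz, periodic and zero on $\Gamma_k$.

Wherever $h_k\circ y_k$ is differentiable, $|\nabla(h_k\circ y_k)a|\le C\ell_k|(\nabla y_k)a|$ for all $a\in\R^d$. Thus $(\nabla y_k)a\mapsto\nabla(h_k\circ y_k)a$ is a well-defined linear map on the range of $\nabla y_k$. Extend it by zero on the orthogonal complement and call the result $B$. Then $|B|\le C\ell_k$ and $\nabla(h_k\circ y_k)=B\nabla y_k$, which is \eqref{bk}.

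\smallskip
\noindent\underline{Step 5}: \emph{The estimate on $E_k$.} For large $k$, \eqref{level} allows us to choose $E_k\subset X_k\subset Q$ with $|X_k|=\eps\ell_*^{-2}\alpha_k^2$. By \eqref{bk} and \eqref{apriori},
\[
\int|\nabla b_k|^p\le C\int_{E_k}\big(1+|\nabla\phi_k|^p\big)\le C|E_k|+C\alpha_k^2=O(|X_k|).
\]
Since $b_k$ vanishes on at least half of $Q$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\int|b_k|\le C|X_k|^{1/d}\int|\nabla b_k|=o(|X_k|).
\]
Lemma \ref{lem:limit} therefore applies, and shows that
\[
\int_{E_k}\big(f_k(\bz_k,\nabla b_k)-c_0m(\nabla b_k)\big)\ge-o(\alpha_k^2).
\]
By \eqref{bk} and Lemma \ref{lem:f}(c), replacing $\nabla b_k$ by $\nabla\phi_k$ lowers this integral by at most
\[
C\ell_k\int_{E_k}\big(\ell_k+m(\nabla\phi_k)^{1/2}+n_k(\bz_k,\nabla\phi_k)\big)\le C\big(\ell_k^2|E_k|+\ell_k|E_k|^{1/2}\alpha_k+\ell_k\alpha_k^2\big).
\]
By \eqref{level} and $\ell_k\le\eps$, this is at most $C\eps^{1/2}\alpha_k^2$. Hence
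\begin{equation}\label{bad}
\int_{E_k}f_k(\bz_k,\nabla\phi_k)\ge c_0\int_{E_k}m(\nabla\phi_k)-C\eps^{1/2}\alpha_k^2-o(\alpha_k^2).
\end{equation}
Adding \eqref{good} and \eqref{bad}, we arrive at
\[
\liminf_k\alpha_k^{-2}\int f_k(\bz_k,\nabla\phi_k)\ge\frac{c_0}2-C\eps^{1/2}.
\]
For small $\eps$ this contradicts \eqref{contra}.
\end{proof}

\begin{Theorem}\label{thm:garding}
Assume $(H_1)$--$(H_3)$. The set $\cS$ is open. For every compact $K\subset\cS$ there are $C_0,C_1>0$, depending only on $e$, $K$ and $\omega$, such that
\begin{equation}\label{garding}
\int\la\nu_x,N(\cdot,\bz(x))\ra\,dx\le C_0\int\la\nu_x,e(\cdot|\bz(x))\ra\,dx+C_1\int m(\phi)\,dx
\end{equation}
for all $\bz\in\cU_K$, all $\phi\in W^{1,p}(Q)$ and all Young measures $(\nu_x)$ with $\nu_x\in\cY(\bF(x)+\nabla\phi(x))$ a.e.\ and $\int\la\nu_x,H\ra<\infty$.
\end{Theorem}

\begin{proof}
Suppose first that \eqref{sqc} holds on $K$ with a single constant. Let $k$ be given by Proposition \ref{prop:garding}, and let $\bz\in\cU_{K_{1/k}}$. The distribution $\mu_x$ of $\lambda_F-\bF(x)$ under $\nu_x$ lies in $\cG(\nabla\phi(x))$. Apply \eqref{gardingf} to the sequence provided by (Y1) for $(\mu_x)$. Since $f_k$ is continuous with $p$-growth, we may pass to the limit. Using $f_k(\bz,\lambda_F-\bF)\le e(\lambda|\bz)$, we obtain
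\[
\frac1k\int\la\nu_x,m(\lambda_F-\bF)\ra\le\int\la\nu_x,e(\cdot|\bz)\ra+k\int m(\phi).
\]
Together with \eqref{pointwise}, this gives \eqref{garding} for all $\bz\in\cU_{K_{1/k}}$, with $C_0=(1+\Lambda k)/c$ and $C_1=\Lambda k^2/c$.

Now let $\bz_0\in\cS$, and apply what we have proved with $K=\{\bz_0\}$. Take $\bz$ constant and close to $\bz_0$, $\phi=0$, and $\nu_x=\mu\in\cY(\bF)$. Since $N(z,\bz)\ge m(z-\bz)$, we get \eqref{sqc} at $\bz$ with constant $1/C_0$ whenever $\la\mu,H\ra<\infty$. If $\la\mu,H\ra=\infty$, then \eqref{sqc} is trivial by Lemma \ref{lem:bounds}(a).

Thus $\cS$ is open and the constant in \eqref{sqc} is locally uniform on it. Every compact $K\subset\cS$ is therefore covered by the first part of the proof.
\end{proof}

\section*{Appendix. Proof of Lemma \ref{lem:bounds}}

(a) By $(H_2)$, for every $\eps>0$ there is $C_\eps$ such that $|F|+\eta^+\le\eps e(z)+C_\eps$. In particular $|z|\le CH(z)$. Since $-\bar\theta\eta=\bar\theta|\eta|-2\bar\theta\eta^+$,
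\[
e(z|\bz)\ge e(z)+\big(\min_K\theta\big)|\eta|-C(1+|F|+\eta^+).
\]
Choosing $\eps$ small proves the claim.

(b) Fix $\rho\in(0,1)$ such that the closed $\rho$-neighbourhood of $K$ lies in $\cD_+$. If $|z-\bz|\le\rho$, both bounds follow from Taylor's formula, because $G$ is $C^2$ there and $N\ge|z-\bz|^2$. Otherwise $N\ge\rho^2H(z)$, while $|G(z)|+|z|\le CH(z)$ by $(H_2)$ and $(H_3)$.

(c) For $s\in[0,1]$ put $F_s=F^{sB}$. This matrix lies in $\M$, since $\det(I-sB)>0$. The derivative of $s\mapsto e(F_s,\eta)$ equals
\[
-\Sigma(F_s,\eta):B\quad\text{in case (R)},\qquad-\tau(F_s,\eta):B(I-sB)^{-1}\quad\text{in case (S)}.
\]
By $(H_3)$ it is bounded in modulus by $C|B|H(F_s,\eta)$. Along this path $H$ and $e$ differ by a constant, so Gr\"onwall's inequality gives $H(F_s,\eta)\le CH(z)$. Integrating in $s$ proves the bound on $e$. Finally, $|F^B-F|\le|B|(1+|F|)\le C|B|H(z)$. \qed

\end{document}
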